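# How far an edge must see to make a fragile network robust

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study edge failure in random scale-free networks, $P(k)\propto k^{-\gamma}$, when the fate of an edge may depend arbitrarily on everything within distance $r$ of it. For $\gamma>3$ we prove that the smallest fraction of edges that can sustain a giant cluster is $\nu^{-r(\gamma-1)/(\gamma-3)}$, up to a power of $r$, where $\nu$ is the branching ratio of the network. This rate is attained by protecting balls around the hubs. Hence no bias of finite range turns a fragile network robust, while a bias of unbounded range can. For edge weights $(k_ik_j)^{-\alpha}$, the network is robust exactly when $\gamma\le3$ and $\alpha\le(3-\gamma)/2$. This corrects an earlier conclusion on strong peripheral bias and settles the case of weak bias.

---

The response of a scale-free network to random failure is decided by its degree exponent [1–3]. For $\gamma\le3$ the network is *robust*: a giant cluster survives however small the fraction $f>0$ of intact edges. For $\gamma>3$ it is *fragile*, and falls apart at a threshold $f_c>0$. In practice one can often choose which edges to protect, but only on the basis of nearby information. Here we determine how low the threshold can be pushed with information of a given range.

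Moreira, Andrade, Herrmann and Indekeu [4] considered the shortest range, where an edge knows only the degrees of its endpoints. They insert edges one by one with probability proportional to $(k_ik_j)^{-\alpha}$, and describe the outcome by the effective exponent

$$\gamma'=\frac{\gamma-\alpha}{1-\alpha}. \tag{1}$$

They found that central bias, $\alpha>0$, can make a robust network fragile. They also concluded that strong peripheral bias, $\alpha<3-\gamma$, makes a fragile network robust, and left the interval $3-\gamma<\alpha<0$ undecided. Hooyberghs *et al.* [5] developed the theory further. They noted that the moment criterion used in [4] is not exact for this insertion process, and wrote down the eigenvalue problem that replaces it. Baxter and Timár [6] gave a condition for the epidemic threshold to vanish when transmission rates are powers of the two degrees.

For longer ranges, the closest results concern dependent percolation. On a tree of branching number $\nu$, a $k$-dependent percolation of density below $\nu^{-k-1}$ has no infinite cluster, and this is optimal within that class [7,8]. For rules of range $r$ on a regular network this gives the lower bound $\nu^{-2r-O(1)}$. It requires each edge of the given tree to be retained with small probability, which fails when hubs are favored. Csóka, Mester and Pete [9] obtained density bounds on regular trees for unlimited range, but only for subgraphs whose mean degree exceeds 2 by a fixed amount.

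We work with the configuration model, in which the stubs (half-edges) of $N$ nodes are paired uniformly at random. The empirical degree distribution and its mean are assumed to converge to $P(k)$, $k\ge1$, and to $\langle k\rangle<\infty$. This holds almost surely for independently drawn degrees. We write

$$q(k)=\frac{kP(k)}{\langle k\rangle},\qquad \nu=\sum_k(k-1)q(k),$$

and assume $\nu>1$. *Scale-free* means that $k^\gamma P(k)$ lies between two positive constants for large $k$. A *giant cluster* is present if, for some $\delta>0$, there is a cluster of at least $\delta N$ nodes with probability tending to one.

Give every node and every stub an independent uniform random label. A *rule of range $r$* decides whether to retain an edge from the subgraph formed by the nodes within distance $r$ of its endpoints, including all their stubs and labels. Any measurable function that ignores the names of nodes and stubs is allowed, and it may change with $N$. Range $0$ already contains every degree-dependent independent failure of edges or nodes. Let $f^*(r)$ be the infimum of the asymptotic mean fraction of retained edges, over all rules of range $r$ that leave a giant cluster.

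Our main result is that, for scale-free networks with $\gamma>3$ and all $r\ge0$,

$$\boxed{\;\frac{c\,\nu^{-\kappa r}}{(r+1)^{2/(\gamma-3)}}\le f^*(r)\le C\,\nu^{-\kappa r},\qquad \kappa=\frac{\gamma-1}{\gamma-3}.\;} \tag{2}$$

Here and below, $c$ and $C$ denote positive constants that do not depend on $r$, $N$ or the rule. For an arbitrary degree distribution we shall also prove that, for each $r$,

$$f^*(r)>0\iff\langle k^2\rangle<\infty, \tag{3}$$

and that, when all moments of $P$ are finite,

$$f^*(r)=\nu^{-r+o(r)}. \tag{4}$$

Thus even on regular networks the true exponent is half of that supplied by [7,8].

To derive these statements we first pass to a tree. Let $T$ be the labelled random tree whose root has degree $k$ with probability $q(k)$. One stub of the root is its entry stub. The other $\xi=k-1$ stubs are outgoing and lead to independent copies $T_1,\dots,T_\xi$ of $T$, so $\mathbb E\xi=\nu$. Let $R_j$ be the size of generation $j$, the root being generation $0$.

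We use the local convergence of the configuration model [10]. A ball of fixed radius around a random node converges in law to the corresponding ball around a node with degree distribution $P$, attached to independent copies of $T$. Around a random edge the limit consists of two independent copies $T^-$ and $T^+$, joined by their entry stubs. There are countably many unlabelled balls, so the convergence holds in total variation, and adding independent labels preserves this. It is therefore uniform over all rules of a given range. In particular, we may take $f=\mathbb E I$, where $I(T^-,T^+)$ is the indicator that the central edge is retained.

The lower bound rests on an inequality for random sums. It is of Rosenthal's type [11], but we need its exact leading coefficient and so derive it. Write $\|X\|_p=(\mathbb EX^p)^{1/p}$, choose $p>1$ with $\|\xi\|_p<\infty$, and set

$$g=\nu^{1/p},\qquad \theta=\min\{1,1/(p-1)\}.$$

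Let $S=Y_1+\dots+Y_\xi$, where the $Y_i$ are independent copies of $Y\ge0$, independent of $\xi$, with $\|Y\|_p<\infty$. Then $s=\|S\|_p\le\|\xi\|_p\|Y\|_p$ is finite, and

$$s^p=\mathbb E\sum_iY_i\,[\,Y_i+(S-Y_i)\,]^{p-1}.$$

For $p\ge2$ we apply Minkowski's inequality with exponent $p-1$ to the measure $\mathbb E\sum_iY_i(\cdot)$. For $p<2$ we use the subadditivity of $x^{p-1}$. Both give

$$s^{p\theta}\le(\nu\,\mathbb EY^p)^\theta+\Big[\mathbb E\sum_iY_i(S-Y_i)^{p-1}\Big]^\theta .$$

Given $\xi$, the variables $Y_i$ and $S-Y_i$ are independent. The last expectation is therefore at most $\mathbb EY\,\mathbb E[\xi S^{p-1}]$. By Hölder's inequality this is at most $b\,s^{p-1}$ for any $b\ge\|\xi\|_p\,\mathbb EY$. For $s>0$ we obtain $1\le(g\|Y\|_p/s)^{p\theta}+(b/s)^\theta$. Since $p\theta\ge1$, it follows that

$$s\,[\,1-(b/s)^\theta\,]\le g\,\|Y\|_p . \tag{5}$$

Equation (5) has two consequences. The first is

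$$\|R_j\|_p\le A_p\|\xi\|_p\,\nu^j,\qquad A_p=(1-g/\nu)^{-1/\theta}. \tag{6}$$

This holds for $j=0$. For the induction step take $Y=R_{j-1}$ and $b=\|\xi\|_p\nu^j$, so that $s=\|R_j\|_p$. If $s>A_pb$, the bracket in Eq. (5) exceeds $g/\nu$. Then $s<\nu\|R_{j-1}\|_p\le A_pb$, a contradiction.

The second concerns nonnegative functions $X_0,X_1,\dots$ of the tree such that $X_0$ is constant and

$$X_j(T)\le\sum_{i=1}^{\xi}X_{j-1}(T_i),\qquad \mathbb EX_j\le m. \tag{7}$$

Because their means stay bounded, their norms grow much more slowly than $\nu^j$:

$$\|X_j\|_p\le m\|\xi\|_p\,g^j\prod_{i=1}^{j}(1-g^{-i\theta})^{-1}\le B_p\,m\|\xi\|_p\,\nu^{j/p}. \tag{8}$$

Here $B_p$ is the infinite product, which converges since $g>1$. The case $j=0$ follows from $\|\xi\|_p\ge\nu>1$. For the induction step take $Y=X_{j-1}$ and $b=m\|\xi\|_p$, so that $\|X_j\|_p\le s$. Either $s\le bg^j$, or Eq. (5) gives $s(1-g^{-j\theta})\le g\|X_{j-1}\|_p$. In both cases Eq. (8) follows. The constants $A_p$ and $B_p$ are bounded when $p$ ranges over a compact subset of $(1,\infty)$.

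We now count retained paths. Fix a rule and put $L=r+1$. Let $Z_n(T)$ be the number of paths $x_0,\dots,x_n$ descending from the root in which every edge $x_ix_{i+1}$ with $i\ge r$ is retained. These edges cannot see beyond the entry stub of the root, so $Z_n$ is a function of $T$ alone. Dropping the first condition gives

$$Z_n(T)\le\sum_{i=1}^{\xi}Z_{n-1}(T_i). \tag{9}$$

Let $z_n=\mathbb EZ_n$ and $n\ge2L$. To bound $z_n$, we keep the condition on the edge $x_rx_{r+1}$ and drop the next $r$ conditions. The continuations from $x_L$ are then counted by $Z_{n-L}$ of the subtree at $x_L$.

The initial segments can be counted from the edge $x_rx_{r+1}$ instead of from the root, an instance of mass transport [12]. The expected number of segments $x_0,\dots,x_r$ with degrees $k_0,\dots,k_r$, an entry stub at $x_0$ and a chosen exit stub at $x_r$, is $\prod_i(k_i-1)q(k_i)$. This is symmetric under reversal. In either direction, the other $k_i-2$ stubs of each $x_i$ lead to independent copies of $T$. Seen from the edge, choosing a segment means choosing one of the $R_L(T^-)$ outgoing stubs in generation $r$ of $T^-$, and the rule does not see beyond that stub. Consequently,

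$$z_n\le\mathbb E\big[R_L(T^-)\,I(T^-,T^+)\,Z_{n-L}(T^+)\big]. \tag{10}$$

For $0\le j\le L$, let $X_j$ be the conditional expectation of $Z_{n-2L+j}$ given the degrees and labels of generations $0,\dots,j-1$. Then $X_0=z_{n-2L}$, and Eq. (9) shows that Eq. (7) holds with

$$m=\max_{L\le i\le2L}z_{n-i}.$$

The indicator $I$ depends on $T^+$ only through generations $0,\dots,r$. We may thus replace $Z_{n-L}(T^+)$ by $X_L(T^+)$ in Eq. (10). Hölder's inequality, the independence of $T^-$ and $T^+$, and Eqs. (6) and (8) now give

$$z_n\le f^{1-1/p}\|R_L\|_p\|X_L\|_p\le A_pB_p\|\xi\|_p^2\,\nu^{L(1+1/p)}f^{1-1/p}\max_{L\le i\le2L}z_{n-i}. \tag{11}$$

Suppose that the coefficient of the maximum is at most $1/2$. Since $z_n\le\nu^n$, induction yields

$$z_n\le\nu^{2L}\,2^{-\lfloor n/(2L)\rfloor}, \tag{12}$$

whatever the rule.

Equation (12) excludes a giant cluster in the finite network. By local convergence, the cluster of a random node extends beyond distance $n$ with probability at most $\langle k\rangle z_n+o(1)$, uniformly over the rules. For fixed $n$, the ball of radius $n$ contains at least $\delta N$ nodes with probability $o(1)$. If some cluster has at least $\delta N$ nodes, a random node belongs to it with probability at least $\delta$. Such a cluster therefore exists with probability at most $\langle k\rangle z_n/\delta+o(1)$. Letting $N\to\infty$ and then $n\to\infty$, we find that the largest cluster has $o(N)$ nodes in probability.

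Solving the condition on the coefficient in Eq. (11) for $f$, we arrive at

$$f^*(r)\ge(2A_pB_p)^{-\frac p{p-1}}\,(\mathbb E\xi^p)^{-\frac2{p-1}}\;\nu^{-L\frac{p+1}{p-1}}. \tag{13}$$

For a scale-free network with $\gamma>3$ we choose

$$p=\gamma-2-\frac{\gamma-3}{2L},$$

which stays in a compact subset of $(1,\infty)$. Then $\mathbb E\xi^p\le C\sum_kk^{p+1-\gamma}\le CL$. Moreover,

$$\frac{p+1}{p-1}=\kappa+O(1/L),\qquad\frac2{p-1}=\frac2{\gamma-3}+O(1/L).$$

The error terms change Eq. (13) only by a bounded factor, so the lower bound in Eq. (2) follows. When all moments are finite, $p$ can be arbitrarily large, which gives the lower bound in Eq. (4).

If we only know that $\langle k^2\rangle<\infty$, we iterate Eq. (7) to get $X_L\le R_L\,z_{n-2L}$. Hence

$$z_n\le\mathbb E\big[R_L(T^-)R_L(T^+)\,I\big]\,z_{n-2L}.$$

The product $R_L(T^-)R_L(T^+)$ is integrable. The coefficient is therefore at most $1/2$ for every indicator $I$ of sufficiently small mean, and Eq. (12) holds again. This proves $f^*(r)>0$ in Eq. (3).

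Next we construct rules that attain these rates. Declare each node of degree $k$ a *seed* with probability $h(k)$, and retain an edge when a seed lies within distance $r$ of one of its endpoints. This is a degree-dependent version of Boolean, or disk, percolation [13]. Counting the seeds in $T^\pm$ gives

$$f\le2\sum_{j=0}^r\nu^j\sum_kq(k)h(k)\le C\nu^r\sum_kq(k)h(k). \tag{14}$$

Any path of $2r+2$ edges between two seeds is retained in full. One stub of a seed is thus connected to all the seeds in generation $2r+1$ of the tree behind it. The mean number of outgoing stubs of these seeds is

$$M=\nu^{2r+1}\sum_k(k-1)q(k)h(k). \tag{15}$$

We check that $M>1$ produces a giant cluster by an exploration in the manner of Molloy and Reed [14]. Reveal the seeds first, and pair stubs only when needed. Treat nodes of degree above $k_0$, and nodes already visited, as dead ends. By monotone convergence, $k_0$ can be chosen so that the mean in Eq. (15) still exceeds one on the truncated tree.

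Start by activating the stubs of a seed of degree at most $k_0$. One step consumes an active stub, explores behind it to generation $2r+1$, and activates the outgoing stubs of the seeds found in that generation. If no active stub remains, restart from an unvisited seed of degree at most $k_0$.

Each step pairs and activates a bounded number of stubs. During the first $\delta N$ steps, its conditional law therefore differs from the law on the truncated tree by $O(\delta)+o(1)$ in total variation. For small $\delta$, unvisited seeds remain available, and the number of active stubs has bounded increments with conditional mean above a positive constant. By Azuma's inequality, with probability tending to one this number stays positive from step $\sqrt N$ to step $\delta N$. All these steps explore a single cluster, which has at least $(\delta N-\sqrt N)/k_0$ nodes.

For $\gamma>3$, take as seeds all nodes of degree at least

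$$K_r=a\,\nu^{2r/(\gamma-3)}. \tag{16}$$

For $K_r\ge1$ we have $M\ge c\,\nu^{2r}K_r^{3-\gamma}=c\,a^{3-\gamma}$, which exceeds one if the constant $a$ is small. Equation (14) gives

$$f\le C\nu^rK_r^{2-\gamma}\le C\nu^{-\kappa r}.$$

The finitely many $r$ with $K_r<1$ are covered by retaining every edge. This completes the proof of Eq. (2). The choice $h=\nu^{-2r-1}$ gives $M=\nu>1$ and $f\le C\nu^{-r}$, which completes the proof of Eq. (4).

The same construction makes a fragile network robust once the range is unbounded. Rank each edge by the largest $r\le r_N$ for which the rule of Eq. (16) retains it. Let unranked edges fail first, and the others in order of increasing rank. If $r_N\to\infty$ slowly enough, then for every fixed large $r_0$ the edges of rank at least $r_0$ contain a giant cluster. Their mean fraction is asymptotically at most $C\sum_{r\ge r_0}\nu^{-\kappa r}$, which tends to zero as $r_0$ grows. This failure process has $f_c=0$.

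We now return to the process of Ref. [4]. Its order of insertion is exactly that of independent exponential clocks with rates $(k_ik_j)^{-\alpha}$. At time $D$, edges between degrees $k$ and $l$ are present independently with probability

$$\rho(k,l)=1-e^{-D(kl)^{-\alpha}}. \tag{17}$$

The fraction of edges present converges to $\sum_{k,l}q(k)q(l)\rho(k,l)$, which increases continuously from $0$ to $1$ with $D$. Robustness thus means that a giant cluster exists for every $D>0$. Since Eq. (17) is a rule of range $0$, our lower bound excludes this whenever $\langle k^2\rangle<\infty$.

Robustness is also excluded when $\langle k^{2-2\alpha}\rangle<\infty$. Indeed, $\rho(k,l)\le D(kl)^{-\alpha}$, so the mean number of retained paths of length $n$ from a typical node is at most

$$D\,\frac{\langle k^{1-\alpha}\rangle^2}{\langle k\rangle}\left[D\,\frac{\langle k^{2-2\alpha}\rangle}{\langle k\rangle}\right]^{n-1}.$$

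This tends to zero for small $D$, and the argument following Eq. (12) applies.

Suppose instead that both moments diverge, and let

$$u(k)=(1-e^{-D})^{1/2}\min\{1,k^{-\alpha}\}.$$

Then $\rho(k,l)\ge u(k)u(l)$, because $1-e^{-Dx}\ge(1-e^{-D})\min\{1,x\}$. The process therefore dominates the one in which each stub is opened with probability $u(k)$, and an edge is kept when both its stubs are open. We apply the exploration above with open stubs as the active ones, advancing one node per step. The mean number of newly activated stubs is $\sum_k(k-1)q(k)u(k)^2=\infty$, so a giant cluster exists for every $D>0$. Taking $\alpha=0$ completes the proof of Eq. (3).

For scale-free networks and all real $\alpha$ we have thus obtained

$$f_c=0\iff\gamma\le3\ \text{ and }\ \alpha\le\frac{3-\gamma}2. \tag{18}$$

For $\alpha<1$ the condition reads $\max\{\gamma,\gamma'\}\le3$. For central bias it confirms the results of [4,5]. For peripheral bias it shows that a network with $\gamma>3$ remains fragile, whether the bias is weak or strong.

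The opposite conclusion in Ref. [4] can be traced to its criterion for percolation, $\langle k'(k'-1)\rangle>\langle k'\rangle$, where $k'$ is the degree after failure. The criterion is used there in both the analysis and the simulations. With $\rho_k=\sum_lq(l)\rho(k,l)$, the infinite network has

$$\langle k'(k'-1)\rangle=\sum_kP(k)\,k(k-1)\rho_k^2,\qquad\langle k'\rangle\le D\,\frac{\langle k^{1-\alpha}\rangle^2}{\langle k\rangle}. \tag{19}$$

Let $2-\gamma<\alpha<3-\gamma<0$. Nodes with $k\ge D^{1/\alpha}$ have $\rho_k\ge1-e^{-1}$, so the first quantity is at least $cD^{(3-\gamma)/\alpha}$ for small $D$. The exponent is less than one, while the second quantity is $O(D)$. Their ratio therefore *diverges* as $D\to0$, where we have proved that no giant cluster exists. Strong peripheral bias keeps large stars around the hubs, and these dominate the second moment without joining into a giant cluster.

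The criterion also fails at the parameters simulated in [4], namely $\gamma=4$, $\alpha=-1$ and minimum degree $2$. Take a pure power law, and use $\rho_k\ge1-e^{-2Dk}$ together with $\int_0^\infty x^{-2}(1-e^{-2x})^2dx=4\ln2$. Equation (19) then gives

$$\liminf_{D\to0}\frac{\langle k'(k'-1)\rangle}{\langle k'\rangle}\ge\frac{4\ln2\,[\zeta(3)-1]}{[\zeta(2)-1]^2}>1.3 .$$

On the other hand, $(l-1)q(l)\le5/l^2$, so

$$\sum_l(l-1)q(l)\rho(k,l)\sqrt l\le5\int_0^\infty\frac{1-e^{-Dkx}}{x^{3/2}}\,dx=10\sqrt{\pi D}\,\sqrt k .$$

Iterating this bound gives $z_n\le C(10\sqrt{\pi D})^n$. There is thus no giant cluster for $D<1/(100\pi)$. Since $\rho(k,l)\ge1-e^{-4D}$, the true threshold obeys $f_c\ge1-e^{-1/(25\pi)}>0.01$. The decay close to $N^{-1/3}$ reported in [4] describes the point where the moment ratio crosses its nominal value, and not the onset of a giant cluster.

These results bear on the protection of networks with limited resources. By Eq. (2), the least range that sustains a giant cluster with a small fraction $f$ of the edges is

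$$r=\frac{\gamma-3}{\gamma-1}\,\frac{\ln(1/f)}{\ln\nu}+O\big(\ln\ln(1/f)\big). \tag{20}$$

Compared with a light-tailed network of the same branching ratio, hubs shorten the required range by the factor $(\gamma-3)/(\gamma-1)$, which is one third for $\gamma=4$. For epidemics described by bond percolation, Eq. (3) shows that a sufficiently small mean transmissibility prevents an extensive outbreak when $\gamma>3$, however it depends on the degrees. Our proofs concern initially uncorrelated networks. They also leave open whether the power of $r$ in Eq. (2) can be removed.

To conclude, the two directions of topological bias are not symmetric. Knowledge of the endpoint degrees is enough to make a robust network fragile, but no information of bounded range can make a fragile network robust. The best attainable threshold decays exponentially with the range, at the exact rate $\frac{\gamma-1}{\gamma-3}\ln\nu$, and protecting the neighborhoods of sufficiently large hubs achieves this rate.

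---

[1] R. Albert, H. Jeong, and A.-L. Barabási, Nature **406**, 378 (2000).

[2] R. Cohen, K. Erez, D. ben-Avraham, and S. Havlin, Phys. Rev. Lett. **85**, 4626 (2000).

[3] D. S. Callaway, M. E. J. Newman, S. H. Strogatz, and D. J. Watts, Phys. Rev. Lett. **85**, 5468 (2000).

[4] A. A. Moreira, J. S. Andrade Jr., H. J. Herrmann, and J. O. Indekeu, Phys. Rev. Lett. **102**, 018701 (2009); arXiv:0812.3591.

[5] H. Hooyberghs, B. Van Schaeybroeck, A. A. Moreira, J. S. Andrade Jr., H. J. Herrmann, and J. O. Indekeu, Phys. Rev. E **81**, 011102 (2010); arXiv:0908.3786.

[6] G. J. Baxter and G. Timár, *Degree dependent transmission rates in epidemic processes*, arXiv:2102.11602.

[7] P. Balister and B. Bollobás, Combin. Probab. Comput. **21**, 11 (2012).

[8] P. Mathieu and C. Temmel, Stochastic Process. Appl. **122**, 1129 (2012); arXiv:1103.1291.

[9] E. Csóka, P. Mester, and G. Pete, *Quantitative indistinguishability and sparse and dense clusters in factor of IID percolations*, arXiv:2512.07740.

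[10] R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2 (Cambridge University Press, 2024), Chap. 4.

[11] H. P. Rosenthal, Israel J. Math. **8**, 273 (1970).

[12] D. Aldous and R. Lyons, Electron. J. Probab. **12**, 1454 (2007).

[13] J. Tykesson, Electron. J. Probab. **12**, 1379 (2007); E. Lebensztayn and P. M. Rodríguez, Statist. Probab. Lett. **78**, 2130 (2008).

[14] M. Molloy and B. Reed, Random Struct. Algorithms **6**, 161 (1995).
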